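\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wP}{\widetilde{P}}

\begin{document}

\title{Quantum Invariants of Unoriented 3-Alterfolds}
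\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Ming, Wang and Wu attach to a spherical fusion category $\cC$ a partition function on oriented 3-alterfolds, characterized by its behavior under handle moves. We remove the orientation of the ambient manifold from this theorem and determine all solutions, for every $\cC$. They correspond bijectively to the isomorphism classes of time reversals of the Drinfeld center whose anomaly, an explicit sign, equals $1$. No symmetry is assumed: it is recovered from the numerical invariant. Time reversals must be allowed to carry a $\bZ/2$-grading, which is trivial when dimensions are positive but does occur in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A 3-alterfold is a closed 3-manifold $M$ divided by a surface $\Sigma$ into regions colored $A$ and $B$. Suppose that $M$ is oriented and that $\Sigma$ carries a diagram $\Gamma$ of a spherical fusion category $\cC$. The main theorem of Liu, Ming, Wang and Wu \cite[Theorem 3.9]{LMWW1} says that there is exactly one function $Z(M,\Sigma,\Gamma)$ with prescribed behavior under planar graphical calculus and four handle moves. It has since been extended to a field theory \cite{LMWW2} and, by Runkel and Wang \cite{RW}, to non-semisimple categories. All of these results concern oriented manifolds.

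Reading a diagram requires an orientation of $\Sigma$, but not one of $M$. So the same axioms make sense, with the same input $\cC$, when $M$ is an arbitrary closed 3-manifold. In this paper we solve them in that generality. Both existence and uniqueness can fail, and Theorem \ref{thm:main} says exactly how. The answer involves \emph{time reversals} $(J,\eta)$ of the Drinfeld center $\cZ(\cC)$. These are linear contravariant monoidal involutions which invert the twist, and invert the braiding up to a Koszul sign. Each has an \emph{anomaly}
\[
a(J,\eta)=\frac1\mu\sum_{X\cong JX}\eta_X\,d_X\,\theta_X ,
\]
where $\mu$ is the global dimension of $\cC$, the sum runs over simple objects of the center, and $\eta_X=\pm1$.

Firstly, we show that the anomaly is a sign, and that every time reversal with anomaly $1$ gives a partition function on all unoriented alterfolds. The closest earlier constructions are the non-orientable state sums of Barkeshli, Bonderson, Cheng, Jian and Walker \cite{BBCJW} and of Bhardwaj \cite{Bha}, and Walker's universal state sum \cite{Wal}. They take as input a category already equipped with an orientation-reversing structure. The formula for the anomaly is known in the physics of unitary theories: see Wang and Levin \cite{WL}, its derivation as a partition function of $\bR\mathrm{P}^4$ in \cite{BBCJW}, and the crosscap argument of Tachikawa and Yonekura \cite{TY}. In the unitary case, our existence statement is the one expected from those works. Our proof needs no unitarity, no extension of $\cC$ and no four-dimensional theory. We cut $M$ along a surface dual to its first Stiefel--Whitney class, and the anomaly appears through the cup product on that surface.

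Secondly, we prove the converse, which is the main new point. Every function satisfying the axioms comes from a time reversal with anomaly $1$, unique up to isomorphism. The works above begin with a symmetry of the category and produce invariants. We begin with the numbers alone and construct the functor $J$, its monoidal structure and the isomorphism $\eta$. To our knowledge, neither this necessity nor the resulting classification has been proved before. One step adapts the universal construction of \cite{BHMV}, together with the idea of recovering a local model from a character of an algebra of invariants, which we take from the theory of graph parameters \cite{Sze,DGLRS}.

Thirdly, the classification reveals solutions which come from no time reversal in the usual, ungraded sense. One occurs already for $\mathrm{Vec}_{\bZ/2}$ with its negative spherical structure. We also show that $\mathrm{Vec}_{\bZ/2}$ with its positive spherical structure has exactly four partition functions. A twisted $\mathrm{Vec}_{\bZ/5}$ has none, although its invariants of closed oriented manifolds do not depend on the orientation.

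Section 2 recalls the oriented theory and defines time reversals. Section 3 states the main theorem and reduces it to a problem on double covers of surfaces. Section 4 constructs the partition function of a time reversal, and Section 5 proves the converse. Section 6 contains examples, and Section 7 lists what remains open.

\section{Preliminaries}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, and $\cC$ is a spherical fusion category over $\kk$ of global dimension $\mu$.

\subsection{The Reshetikhin--Turaev Theory of the Center}
The center $\cZ=\cZ(\cC)$ is modular of dimension $\mu^2$, and both of its Gauss sums equal $\mu$ \cite{Mug,TV}. Let $I\ni\one$ be a set of representatives of its simple objects. For $X\in I$ we write $d_X$ for the dimension and $\theta_X$ for the twist, and we put
\[
\kappa_X=\mu/d_X .
\]

A \emph{marked surface} is a closed oriented surface with finitely many marked points. Each point has a tangent direction and a label in $I$, and is either an \emph{input} or an \emph{output}. Let $V$ be the Reshetikhin--Turaev theory of $\cZ$ with rank $\mu$ \cite[Chapters IV and V]{Tur}. It has no framing anomaly. Thus it is a symmetric monoidal functor on marked surfaces and oriented cobordisms containing ribbon graphs. We use the following standard properties.

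\begin{itemize}
\item[\textbf{(V1)}] The space $V(F)$ is spanned by cobordisms $\emptyset\to F$, and its dual by cobordisms $F\to\emptyset$. For a sphere with inputs $X_i$ and outputs $Y_i$, a coupon in a ball identifies it with $\Hom(\bigotimes X_i,\bigotimes Y_i)$. We write $\beta\in V(S^2)$ for the empty ball. For surgery on a link $L\subset S^3$ we have
\[
V(S^3_L,G)=\mu^{-1-|L|}\langle L\cup G\rangle,
\]
where each component of $L$ is colored by $\sum_X d_XX$.

\item[\textbf{(V2)}] Let $c\subset F$ be a co-oriented simple closed curve. Cut along $c$ and cap off. This gives a surface $F_c$ with a new output and a new input, whose tangent directions come from a base point on $c$. Write $F_c(X)$ if both are labeled $X$. A 1-handle carrying an $X$-strand gives $g_X\colon V(F_c(X))\to V(F)$, and $\bigoplus_{X\in I}g_X$ is an isomorphism. The reverse cobordism gives $r_X\colon V(F)\to V(F_c(X))$, and
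\[
r_Yg_X=\delta_{X,Y}\,\kappa_X .
\]
When two different spheres are joined, $g_X$ is composition of morphisms.

\item[\textbf{(V3)}] Let $c,c'\subset F$ be disjoint co-oriented curves. Let $F^\times$ be the result of \emph{regluing}: cut along both curves and join the output side of each to the input side of the other. A thickened annulus attached along $c$ and $c'$ gives a cobordism $R\colon F\to F^\times$, and
\[
V(R)\,g_Xg_Y=\delta_{X,Y}\,\kappa_X\,g^\times_Xg^\times_X ,
\]
where $g^\times$ denotes the gluing maps of $F^\times$.
\end{itemize}

The last two formulas hold for the same reason. In each case the handles together form $S^2\times[0,1]$, crossed by two strands in opposite directions. By (V1), this may be replaced by $\delta_{X,Y}\kappa_X$ times two balls, each containing an arc. When several curves are cut, we write $g$ for the composite of their gluing maps.

\subsection{The Oriented Partition Function}
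Let $(M,\Sigma,\Gamma)$ be an oriented $\cC$-decorated 3-alterfold, and let $N$ be the closure of its $B$-colored region. We regard $N$ as a cobordism from $\Sigma$ to $\emptyset$. Each of the moves of \cite{LMWW1} recolors part of $N$ by $A$.

\begin{itemize}
\item \textbf{Move 0} recolors a small ball in the interior of $N$.
\item \textbf{Move 1} recolors a neighborhood of a proper arc, and adds a belt circle carrying the Kirby color of $\cC$.
\item \textbf{Move 2} recolors a neighborhood of a proper disk, and closes the cut strands of $\Gamma$ by a sum over dual bases.
\item \textbf{Move 3} recolors a ball component of $N$ with no diagram on it.
\end{itemize}

Fix $\zeta\in\kk^\times$. By \cite[Theorem 3.9]{LMWW1} there is a unique function $Z$, extended linearly in $\Gamma$, with the following properties.

\begin{itemize}
\item[\textbf{(Z1)}] $Z=1$ if $N$ is empty, and $Z$ is multiplicative under disjoint union.
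\item[\textbf{(Z2)}] $Z$ depends only on the oriented homeomorphism type of $(N,\Gamma)$.
\item[\textbf{(Z3)}] $Z$ respects the graphical calculus of $\cC$ in every disk of $\Sigma$.
\item[\textbf{(Z4)}] Moves 0, 1, 2, 3 multiply $Z$ by $\zeta\mu$, $\zeta^{-1}$, $\zeta$, $\zeta^{-1}$ respectively.
\end{itemize}

Diagrams on $\Sigma$ modulo the relations in (Z3) form the string-net space. These spaces and the handle moves constitute the Turaev--Viro theory of $\cC$ \cite{Kir,Bar,CGPV}, which is isomorphic to $V$ \cite{TV}; see also \cite{LMWW2}. We need this in the following form.

\begin{itemize}
\item[\textbf{(V4)}] The string-net space of an unmarked surface $\Sigma$ can be identified with $V(\Sigma)$, compatibly with homeomorphisms and disjoint unions. Under this identification, the change of diagram in Move $i$, multiplied by $\mu^{-1}$ when $i=0$, is the map which $V$ assigns to the attachment of an $i$-handle.
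\end{itemize}

\subsection{Time Reversals}
Let $\cZ^{\mathrm{op}}$ have the reversed arrows and the same tensor product as $\cZ$. We write $c_{X,Y}$ for the braiding and suppress monoidal structure maps.

\begin{definition}\label{def:TR}
A \emph{time reversal} of $\cZ$ consists of a $\bZ/2$-grading $|\cdot|$ of $\cZ$, possibly trivial, a $\kk$-linear monoidal equivalence $J\colon\cZ^{\mathrm{op}}\to\cZ$ preserving the grading, and a monoidal isomorphism $\eta\colon JJ\Rightarrow\id$. For homogeneous objects we require
\begin{gather}
J(c_{X,Y})=(-1)^{|X||Y|}c_{JX,JY}^{-1},\qquad J(\theta_X)=\theta_{JX}^{-1},\label{eq:anti}\\
\eta_{JX}\circ J(\eta_X)=\id_{JX}.\label{eq:inv}
\end{gather}
An isomorphism of time reversals is a monoidal isomorphism $J\cong J'$ carrying $\eta$ to $\eta'$.
\end{definition}

The functor $J$ induces an involution $j$ of $I$. After replacing $J$ by an isomorphic functor, we always assume that $JX=jX$ for $X\in I$ and that the unit constraint of $J$ is the identity. Then $\eta_X$ is a scalar for $X\in I$, we have $\eta_\one=1$, and \eqref{eq:inv} reads $\eta_X\eta_{jX}=1$. If $jX=X$, then $\eta_X=\pm1$ is independent of this normalization, and $\theta_X=\pm1$.

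\begin{definition}
The \emph{anomaly} of $(J,\eta)$ is
\[
a(J,\eta)=\mu^{-1}\sum_{X\in I,\ jX=X}\eta_Xd_X\theta_X .
\]
\end{definition}

\begin{remark}
We will see in \eqref{eq:dim} that $d_{jX}=(-1)^{|X|}d_X$. So the grading is determined by $J$, and it is trivial if all dimensions are positive. For unitary $\cC$, composing $J$ with the adjoint gives an antilinear braided autoequivalence, which is the usual notion of time reversal.
\end{remark}

\section{Partition Functions over Unoriented 3-Alterfolds}

\subsection{Unoriented 3-Alterfolds}

\begin{definition}
An \emph{unoriented $\cC$-decorated 3-alterfold} is a triple $(M,\Sigma,\Gamma)$. Here $M$ is any closed 3-manifold, $\Sigma\subset M$ is a closed oriented surface dividing $M$ into regions colored alternately $A$ and $B$, and $\Gamma$ is a $\cC$-diagram on $\Sigma$. No condition is imposed on the orientation of $\Sigma$.
\end{definition}

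Every compact 3-manifold $N$ with oriented boundary occurs as a $B$-colored region. The four moves are defined as before, and the new surface is oriented so as to agree with the old one on their common part. Thus Move 1 is available along those arcs for which such an orientation exists. The sphere created by Move 0 may be given either orientation.

\begin{definition}
An \emph{unoriented partition function} is a function on these triples satisfying (Z1)--(Z4), where (Z2) now refers to all homeomorphisms of $(N,\Gamma)$ that preserve the orientation of $\Sigma$.
\end{definition}

By the uniqueness in \cite{LMWW1}, such a function agrees with the oriented partition function on oriented alterfolds.

\begin{theorem}\label{thm:main}
Let $\cC$ be a spherical fusion category over $\kk$, and let $\zeta\in\kk^\times$.
\begin{enumerate}
\item The anomaly of every time reversal of $\cZ(\cC)$ is $1$ or $-1$.
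\item Every time reversal $(J,\eta)$ with anomaly $1$ defines an unoriented partition function $Z_{J,\eta}$.
\item Every unoriented partition function equals $Z_{J,\eta}$ for a time reversal with anomaly $1$, and this time reversal is unique up to isomorphism.
\end{enumerate}
In particular, an unoriented partition function exists if and only if $\cZ(\cC)$ has a time reversal with anomaly $1$.
\end{theorem}

We first show that a partition function is determined by its values on interval bundles over closed surfaces, and we find all relations among these values. Sections 4 and 5 then solve the relations by cutting the surfaces into spheres.

\begin{lemma}\label{lem:forms}
Unoriented partition functions correspond bijectively to families of linear forms $Z_N\in V(\partial N)^*$, indexed by compact 3-manifolds with oriented boundary, with the following properties. The forms are invariant under homeomorphisms and multiplicative, $Z_\emptyset=1$, and
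\begin{equation}\label{eq:glue}
Z_{W\cup N}=Z_N\circ V(W)
\end{equation}
for every oriented cobordism $W$ with target $\partial N$.
\end{lemma}

\begin{proof}
The four moves change $\chi(N)$ by $1,-1,1,-1$. Dividing by $\zeta^{\chi(N)}$, we may assume $\zeta=1$. By (V4), axiom (Z3) says that $Z$ is a linear form on $V(\partial N)$. Move $i$ removes from $N$ an oriented cobordism consisting of one $i$-handle, and (Z4) is \eqref{eq:glue} for these cobordisms. Every oriented cobordism is a composite of such cobordisms and cylinders.
\end{proof}

\subsection{Walls}
By a \emph{cover} we mean a double covering $\wF\to F$ of a closed oriented surface, with the pulled back orientation on $\wF$. Its mapping cylinder $\Cyl(\wF)$ is an interval bundle over $F$ with boundary $\wF$.

Let $N$ have oriented boundary. Choose a section $s$ of $\det TN$, transverse to zero, which along $\partial N$ gives the orientation making $\partial N$ incoming. We call $F=s^{-1}(0)$ a \emph{wall}. The complement $N^\circ$ of an open tubular neighborhood of $F$ is oriented by $s$. It is a cobordism from $\partial N$ to the unit normal bundle $\wF$ of $F$. Passing to the other side of $F$ reverses both the normal direction and the sign of $s$. Hence the deck transformation preserves the orientation of $\wF$, so $\wF\to F$ is a cover and
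\[
N=N^\circ\cup\Cyl(\wF).
\]

\begin{definition}
A \emph{wall system} assigns to every cover a linear form $\psi_{\wF}\in V(\wF)^*$, subject to the following conditions.
\begin{itemize}
\item[\textbf{(W1)}] The forms are invariant under isomorphisms of covers and multiplicative under disjoint union, with $\psi_\emptyset=1$.
\item[\textbf{(W2)}] Let $F'$ be obtained from $F$ by adding a tube, covered by two tubes $h,h'$, so that $\wF'=\wF+h+h'$. Then
\[
\psi_{\wF'}\circ g_\one=\psi_{\wF}\circ r_\one\qquad\text{on }V(\wF+h),
\]
where $g_\one$ adds $h'$ and $r_\one$ removes $h$.
\item[\textbf{(W3)}] $\psi_{S^2\sqcup S^2}(\beta\otimes\beta)=\mu^{-1}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:wall}
The formulas
\begin{equation}\label{eq:wall}
\psi_{\wF}=Z_{\Cyl(\wF)},\qquad Z_N=\psi_{\wF}\circ V(N^\circ)
\end{equation}
give a bijection between unoriented partition functions and wall systems.
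\end{proposition}

\begin{proof}
Let $\psi$ satisfy (W1). We claim that $\psi_{\wF}\circ V(N^\circ)$ is independent of the section, for every $N$, if and only if (W2) and (W3) hold.

Any two sections are joined by a generic path. Along it the wall changes by isotopies, by births and deaths of small spheres, and by additions and removals of tubes. Isotopies have no effect, by (W1).

The birth of a sphere replaces a ball $S^2\to\emptyset$ by the form $\psi_{S^2\sqcup S^2}(-\otimes\beta)$. The ball sends $\beta$ to $V(S^3)=\mu^{-1}$. So invariance under births is equivalent to (W3).

Now let $F'$ be obtained by tubing $F$ along an arc. A regular neighborhood $N_0$ of the union of $F$ and the arc is also a regular neighborhood of the union of $F'$ and a disk spanning the tube. Its boundary is $\wF+h$, where $h$ surrounds the arc. The complement of $\Cyl(\wF)$ in $N_0$ is the cobordism which removes $h$. The complement of $\Cyl(\wF')$ is the cobordism which adds $h'$. Nothing changes outside $N_0$, so (W2) implies invariance. Conversely, every instance of (W2) arises in this way, by taking $N=N_0$ to be $\Cyl(\wF)$ with a 1-handle attached at the feet of $h$. This proves the claim.

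For a partition function, \eqref{eq:glue} gives the second formula of \eqref{eq:wall} for every wall. So $\psi$ is a wall system and determines $Z$. For a wall system, that formula defines invariant multiplicative forms $Z_N$. They satisfy \eqref{eq:glue}, because the section can be chosen to give the orientation on $W$. Taking the zero section of $\Cyl(\wF)$ as its wall recovers $\psi$.
\end{proof}

The following consequence will make the wall local.

\begin{lemma}[Regluing]\label{lem:reglue}
Let $\psi$ be a wall system. Let $c,c'\subset F$ be disjoint co-oriented curves, each having two lifts, called first and second. Let $\wF^\times\to F^\times$ be obtained by regluing the first lifts with each other and the second lifts with each other. Let $x$ be a vector for $\wF$ cut along all four lifts, with both first lifts labeled $X$ and the second lifts labeled $Y,Y'$. Then $\psi_{\wF}(gx)=0$ if $Y\neq Y'$. If $Y=Y'$, then
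\[
\psi_{\wF^\times}(g^\times x)=\frac{d_Y}{d_X}\,\psi_{\wF}(gx).
\]
\end{lemma}

\begin{proof}
Attach a thickened annulus to $\Cyl(\wF)$ along the two first lifts. This gives a manifold $N_0$ whose boundary is $\wF$ with only the first lifts reglued. One wall in $N_0$ is $F$. Surgery of $F$ along the annulus gives a second wall $F^\times$, with cover $\wF^\times$. Near the annulus, this is the product of a circle with the saddle move on two arcs in the plane.

For the wall $F$, the cobordism $N_0^\circ$ undoes the regluing of the first lifts. For the wall $F^\times$, it reglues the second lifts. Evaluate $Z_{N_0}$ on the image of $x$ in $V(\partial N_0)$ in both ways. By (V3),
\[
\kappa_X\,\psi_{\wF}(gx)=\delta_{Y,Y'}\,\kappa_Y\,\psi_{\wF^\times}(g^\times x).\qedhere
\]
\end{proof}

\section{Topologized Time Reversal}

In this section we fix a time reversal $(J,\eta)$, with no assumption on its anomaly.

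\subsection{The Mirror Pairing}
From now on the marked points of a surface are totally ordered. A point is \emph{odd} if its label is odd. We write $jF$ for the surface $F$ with $j$ applied to all labels.

\begin{lemma}\label{lem:pairing}
There is a unique family of pairings $\varphi_F\colon V(F)\otimes V(jF)\to\kk$ with the following properties.
\begin{itemize}
\item[\textbf{(P1)}] They are invariant under homeomorphisms and multiplicative. Reordering the marked points multiplies $\varphi_F$ by the sign of the induced permutation of the odd points.
\item[\textbf{(P2)}] $\varphi_F(g_Xx,g_Yy)=\delta_{Y,jX}\,\varphi_{F_c(X)}(x,y)$, where the new output is placed immediately before the new input.
\item[\textbf{(P3)}] $\varphi_{S^2}(\beta,\beta)=\mu^{-1}$. On a sphere with $n\ge0$ inputs $X_1,\dots,X_n$ followed by one output $Y$, we have $f'\circ Jf=\varphi(f,f')\,\id_{jY}$.
\end{itemize}
Uniqueness also holds for families defined only on unions of spheres. The pairings are perfect and have two further properties.
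\begin{itemize}
\item[\textbf{(P4)}] $\varphi_{jF}(y,x)=\varphi_F(x,y)\prod_{\mathrm{outputs}}\eta_X\prod_{\mathrm{inputs}}\eta_X^{-1}$, where $X$ runs over the labels of $F$.
\item[\textbf{(P5)}] Adding an input labeled $\one$ does not change $\varphi_F$. Adding an output labeled $\one$ multiplies it by $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Uniqueness.} Property (P3) prescribes perfect pairings on all spheres with one output. The unmarked sphere is glued from a sphere with a single output $\one$ and a sphere with a single input $\one$, so the pairing on the latter is determined. Gluing the latter to spheres with one output determines the pairings on all spheres without outputs, and these are perfect. Next take a sphere with two outputs and no inputs. Gluing one of its outputs to a sphere with two inputs gives a sphere with one output, so its pairing is determined as well. These spheres turn inputs into outputs, which settles all spheres. Any other surface can be cut into spheres.

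\emph{Signs.} This paragraph is vacuous if the grading is trivial. Let $\Pi$ be the odd line in the symmetric category $\mathrm{sVec}$. It has dimension $-1$ and trivial twist. Choose bases $e\in\Pi$ and $e^*\in\Pi^*$ such that $e\otimes e^*$ contracts to $1$, and identify $\Pi\otimes\Pi$ with $\kk$ by $e^*\otimes e^*$.

In a ribbon graph $G$ with homogeneous labels, replace odd labels by $\Pi$, even labels by $\kk$, and coupons by the resulting identifications of tensor powers of $\Pi$. The value does not depend on the embedding of $G$. It is a sign $\sgn(G)$ times the ordered product of one $e$ for each odd output and one $e^*$ for each odd input. This sign obeys the reordering rule in (P1). It is unchanged when an output is joined to the input following it. It equals $1$ for a single coupon ordered as in (P3).

\emph{Existence.} For a cobordism $x$ containing a graph $G_x$, define $x^\dagger$ as follows. Reverse the orientation of the cobordism, exchange its source and target, reverse all strands, and apply $J$ to all labels and coupons.

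Multiplying the braiding of $\cZ$ by $(-1)^{|X||Y|}$, and keeping the twist, gives the ribbon subcategory of $\cZ\boxtimes\mathrm{sVec}$ with objects $X\boxtimes\Pi^{|X|}$. In it, a closed graph $G\subset S^3$ has the value $\sgn(G)\langle G\rangle$. By \eqref{eq:anti}, $J$ is a ribbon functor from this category to $\cZ^{\mathrm{op}}$ with braiding $c^{-1}$ and twist $\theta^{-1}$. The latter category evaluates a graph as $\cZ$ evaluates its mirror image. Hence $\langle G^\dagger\rangle=\sgn(G)\langle G\rangle$. For a circle this says
\begin{equation}\label{eq:dim}
d_{jX}=(-1)^{|X|}d_X .
\end{equation}
On a component of a surgery link, the sign in \eqref{eq:dim} cancels the contribution to $\sgn$. So (V1) gives
\begin{equation}\label{eq:mirror}
V(w^\dagger)=\sgn(G_w)\,V(w)\qquad\text{for all closed }w .
\end{equation}

For cobordisms $x\colon\emptyset\to F$ and $y\colon\emptyset\to jF$, put
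\[
\varphi_F(x,y)=\sgn(G_x)\,V(x^\dagger\circ y)\prod_{\text{outputs $Y$ of $F$}}\kappa_{jY}.
\]
Vectors of the form $y=z^\dagger$, with $z\colon F\to\emptyset$, span $V(jF)$. For these, \eqref{eq:mirror} shows that $\varphi_F(x,y)$ is $V(z\circ x)$ times a nonzero scalar independent of $x$. By (V1), $\varphi_F$ is therefore well defined and perfect. Properties (P1) and (P5) are immediate. Property (P2) follows from $g_X^\dagger=r_{jX}$ and (V2). In (P3) we have $V(f^\dagger\circ f')=\mu^{-1}\operatorname{tr}(f'\circ Jf)$, and multiplying by $\kappa_{jY}$ gives the stated scalar.

\emph{Symmetry.} Apply $J$ to the identity in (P3). This gives $JJf\circ Jf'=\varphi(f,f')\,\id_Y$. Since $\eta$ is monoidal and natural, $\eta_Y\,JJf=\eta_{X_1}\cdots\eta_{X_n}\,f$. Hence (P4) holds on spheres with one output. The family
\[
(x,y)\longmapsto\varphi_{jF}(y,x)\prod_{\mathrm{outputs}}\eta_X^{-1}\prod_{\mathrm{inputs}}\eta_X
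\]
therefore satisfies (P1)--(P3), and (P4) follows from uniqueness.
\end{proof}

\subsection{Splitting a Cover}

\begin{definition}
A \emph{piece} is a marked surface $P$ with a double covering $\wP\to P$ that is trivial over each component, and a numbering of the two points above each marked point. If the marked point has label $X$, the first point above it is labeled $X$ and the second $jX$.
\end{definition}

The first points need not all lie on the same sheet. We define a linear form $\varphi$ on $V(\wP)$ as follows. Choose a sheet over each component, and let $Q$ be their union with its labels, so that $\wP=Q\sqcup jQ$. Put
\begin{equation}\label{eq:piece}
\varphi(x\otimes y)=\varphi_Q(x,y)\prod\eta_X^{\pm1}.
\end{equation}
The product runs over the second points lying on $Q$, with $X$ the label of the point, and the exponent is $+1$ for outputs and $-1$ for inputs. By (P4) and $\eta_X\eta_{jX}=1$, this is independent of the choice of sheets. Exchanging the numbering above a point of $P$ labeled $X$ multiplies $\varphi$ by $\eta_X$ for an output, and by $\eta_X^{-1}$ for an input.

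Let $\wF\to F$ be a cover. A co-oriented multicurve $c\subset F$ \emph{splits} it if the cover is trivial over each component of $F$ cut along $c$. In that case, number the two lifts of each curve. By (V2), $V(\wF)$ is a direct sum over all labelings of these lifts. Define $\psi^c\in V(\wF)^*$ to vanish on a summand unless each pair of lifts has labels of the form $(X,jX)$. On the remaining summands the cut surface is a piece, and we set
\begin{equation}\label{eq:psic}
\psi^c(gx)=\varphi(x),
\end{equation}
where each output is placed immediately before its input. Renumbering the lifts of a curve contributes $\eta_X\eta_X^{-1}=1$, so $\psi^c$ depends only on the isotopy class of $c$. It is nonzero on the summand with all labels $\one$.

\begin{lemma}\label{lem:disjoint}
\leavevmode
\begin{enumerate}
\item If $c$ and $c'$ are disjoint and both split the cover, then $\psi^c=\psi^{c'}$.
\item In the situation of (W2), let $c$ split $\wF\to F$ and avoid the feet of the tube, and let $b$ be the belt circle of the tube. Then $\psi^{c\cup b}\circ g_\one=\psi^c\circ r_\one$.
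\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), adding a curve to a splitting multicurve does not change the form. So $\psi^c=\psi^{c\cup c'}=\psi^{c'}$.

In (2), decompose $V(\wF+h)$ along the belt of $h$. Both sides vanish on the summands whose label is not $\one$. On a vector $g_\one y$, the left side is $\mu\,\psi^c(y)$ by (P5). The right side is the same, since $r_\one g_\one=\mu$.
\end{proof}

Applied to a parallel copy of $c$, part (1) shows that the co-orientation is irrelevant.

\subsection{The Anomaly}
Let $F$ be connected, and let $w\in H^1(F;\bZ/2)$ be the class of the cover. Let $u\in H^1(F;\bZ)$ be a lift of $w$. Every regular level set $c$ of a smooth map $F\to S^1$ representing $u$ splits the cover. We put $\psi_u=\psi^c$.

This depends only on $u$. Indeed, two regular level sets of one map are disjoint. Along a homotopy of maps, a regular value stays regular for a short time, and its level set moves by an isotopy.

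Every $\psi^c$ is of the form $\psi_u$. Indeed, if $c$ splits the cover, then $w$ is pulled back from the dual graph of $c$. So it has an integral lift with a level set made of parallel copies of components of $c$.

\begin{proposition}\label{prop:anomaly}
We have $a(J,\eta)=\pm1$. For any two integral lifts $u,u'$ of $w$,
\[
\psi_{u'}=a(J,\eta)^{\,u\cdot u'/2}\,\psi_u ,
\]
where $u\cdot u'$ is the cup product evaluated on $F$.
\end{proposition}

\begin{proof}
The integer $u\cdot u'$ is even, since $u\equiv u'$ modulo $2$ and $u\cdot u=0$.

Suppose first that $u\cdot u'=0$. Then $u$ and $u'$ lie in a Lagrangian direct summand of $H^1(F;\bZ)$. Such a summand is spanned by the Poincar\'e duals of disjoint curves. Hence $u$ and $u'$ have disjoint level sets, made of parallel copies of those curves, and $\psi_u=\psi_{u'}$.

For the general case, consider the torus $T=\bR^2/\bZ^2$ with coordinates $(\xi_1,\xi_2)$, and its cover $\widetilde T=\bR^2/(2\bZ\oplus\bZ)$. The classes $v_k=d\xi_1+2k\,d\xi_2$ lift the class of this cover, and $v_k\cdot v_l=2(l-k)$. If $u\cdot u'=2k$, then the classes $u+v_k$ and $u'+v_0$ on $F\#T$ have cup product zero. So they define the same form. Restricting to the summand with label $\one$ on both lifts of the neck, and using Lemma \ref{lem:disjoint}(2), we get
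\[
\psi_u\otimes\psi_{v_k}=\psi_{u'}\otimes\psi_{v_0}.
\]
All four forms are nonzero. Hence $\psi_{u'}=\alpha(k)\psi_u$, with a scalar $\alpha(k)$ depending only on $k$. Comparing $v_l$ with $v_{l+1}$ for all $l$ gives $\alpha(k)=\alpha(1)^k$. Since $\psi_{-u'}=\psi_{u'}$, we also have $\alpha(-1)=\alpha(1)$. Thus $\alpha(1)=\pm1$.

It remains to compute $\alpha(1)$. Let $e_X\in V(\widetilde T)$ be the solid torus with meridian in the $\xi_2$-direction and core labeled $X$, framed by the $\xi_1$-direction. Cutting $T$ along $\xi_1=0$ gives a sphere with one input and one output. The two sheets above it are interchanged by the gluing, and $e_X=g(\id_X\otimes\id_X)$. Objects with $jX=X$ are even by \eqref{eq:dim}. So \eqref{eq:piece} and (P3) give
\begin{equation}\label{eq:indicator}
\psi_{v_0}(e_X)=\begin{cases}\eta_X&\text{if }jX=X,\\0&\text{otherwise.}\end{cases}
\end{equation}
The shear $(\xi_1,\xi_2)\mapsto(\xi_1+2\xi_2,\xi_2)$ pulls $v_0$ back to $v_1$. It lifts to a single Dehn twist of $\widetilde T$ along the $\xi_1$-direction. This twist takes $e_\one$ to the solid torus obtained by $\pm1$ surgery on the core, which is $\mu^{-1}\sum_Xd_X\theta_X^{\pm1}e_X$ by (V1). Since $\theta_X=\pm1$ whenever $jX=X$, we obtain
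\[
\alpha(1)=\psi_{v_1}(e_\one)=\mu^{-1}\sum_{jX=X}\eta_Xd_X\theta_X=a(J,\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Part (1) is contained in Proposition \ref{prop:anomaly}. Suppose the anomaly is $1$. That proposition, applied to each component of $F$, shows that $\psi_{\wF}=\psi^c$ is independent of $c$. Then (W1) follows from (P1), (W2) from Lemma \ref{lem:disjoint}(2), and (W3) from (P3). We define $Z_{J,\eta}$ to be the partition function given by Proposition \ref{prop:wall}.
\end{proof}

\section{Recovering the Time Reversal}

We now fix an arbitrary unoriented partition function $Z$, with wall system $\psi$.

\subsection{The Involution and the Parity}
For an unmarked surface $F$, the trivial cover gives a bilinear form $b_F=\psi_{F\sqcup F}$ on $V(F)$. It is symmetric by (W1).

\begin{lemma}\label{lem:nondeg}
The form $b_F$ is nondegenerate.
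\end{lemma}

\begin{proof}
Regard $N=F\times[0,3]$ as an oriented cobordism from $F\sqcup\overline F$ to $\emptyset$. Then $Z_N=V(N)$ is a perfect pairing. Compute it using the wall $F\times\{1,2\}$. The first argument enters the result only through $b_F$, so $b_F$ has no kernel.
\end{proof}

Write $X\sim Y$ if there is a cover, and a co-oriented curve with two lifts, such that $\psi$ is nonzero on the summand where the lifts are labeled $X$ and $Y$.

\begin{lemma}\label{lem:j}
There is an involution $j$ of $I$ such that $X\sim Y$ if and only if $Y=jX$. It satisfies $j\one=\one$ and $d_{jX}=\pm d_X$.
\end{lemma}

\begin{proof}
The relation is symmetric. Every $X$ is related to some $Y$, by Lemma \ref{lem:nondeg} for the torus. Suppose $X\sim Y$ and $X\sim Y'$. On the disjoint union of two covers witnessing this, $\psi$ is nonzero on the corresponding summand. So $Y=Y'$ by Lemma \ref{lem:reglue}. By (W3), $\one\sim\one$.

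Now take two copies of a cover witnessing $X\sim jX$. By Lemma \ref{lem:reglue}, regluing multiplies a nonzero value by $d_{jX}/d_X$. With the first and second lifts exchanged, the same lemma gives the factor $d_X/d_{jX}$. Hence this factor is $\pm1$.
\end{proof}

We define $|X|\in\bZ/2$ by $d_{jX}=(-1)^{|X|}d_X$. Then $|jX|=|X|$.

\subsection{The Algebra of Pieces}
With this $j$ and this parity, consider the pieces $P$ all of whose components are spheres. The \emph{degree} of $P$ is the sum of its output labels minus the sum of its input labels, taken in the free abelian group $\bZ^I$.

Suppose that $P$ has degree zero. Choose a matching $m$ of outputs with inputs of the same label. Gluing along $m$, first points to first points and second to second, gives a cover of an unmarked surface. For $x\in V(\wP)$, put
\[
\Psi(x)=\varepsilon(m)\,\psi(g_mx).
\]
Here $\varepsilon(m)$ is the sign of a permutation that rearranges the odd points so that each output immediately precedes its partner.

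The value $\Psi(x)$ does not depend on $m$. Indeed, any two matchings are related by successively exchanging the partners of two outputs with a common label $X$. By Lemma \ref{lem:reglue}, such an exchange multiplies $\psi(g_mx)$ by $(-1)^{|X|}$. It multiplies $\varepsilon(m)$ by the same sign.

The direct sum of the spaces $V(\wP)$ is a $\bZ^I$-graded algebra under disjoint union, with orderings concatenated. Call a homogeneous element $x$ \emph{null} if $\Psi(xy)=0$ for all $y$ of the opposite degree. Reordering points changes $\Psi$ only by the sign of the permutation of the odd points. So the null elements span a two-sided ideal. Let $\cS$ be the quotient.

\begin{lemma}\label{lem:laurent}
There is an algebra homomorphism $\Phi\colon\cS\to\kk$, and it equals $\Psi$ in degree zero. All others are obtained from it by multiplying by $t(\deg)$ for a character $t\colon\bZ^I\to\kk^\times$. Pieces with an odd number of odd points vanish in $\cS$.
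\end{lemma}

\begin{proof}
By (W1), $\Psi$ is multiplicative in degree zero. Hence $x=\Psi(x)\cdot1$ in $\cS$ for every $x$ of degree zero. It follows that every nonzero homogeneous element of $\cS$ is invertible. So the homogeneous components have dimension at most one, and the degrees that occur form a subgroup $\Lambda\subset\bZ^I$.

Two homogeneous elements anticommute if both have an odd number of odd points, and commute otherwise. An element of the first kind has square zero, so it is not invertible and must vanish. Thus $\cS$ is commutative. Since $\Lambda$ is free abelian, $\cS$ is isomorphic to the Laurent polynomial ring $\kk[\Lambda]$. Its homomorphisms to $\kk$ form a torsor over the characters of $\Lambda$. These characters extend to $\bZ^I$, because $\kk^\times$ is divisible.
\end{proof}

Fix such a $\Phi$. It has the following properties, because each expresses that some element is null.

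\begin{itemize}
\item[\textbf{(L1)}] $\Phi$ is invariant under isomorphisms of pieces and obeys the reordering rule of (P1). This follows from (W1) and the definition of $\varepsilon(m)$.
\item[\textbf{(L2)}] $\Phi$ is unchanged when an output is glued to an input that follows it immediately, has the same label and lies on another sphere. To see this, compute $\Psi(xy)$ with a matching that contains the given pair.
\item[\textbf{(L3)}] $\Phi$ vanishes on a summand where the two lifts of a curve have labels $X$ and $Y\ne jX$. This is Lemma \ref{lem:j}.
\end{itemize}

Consider the sphere with inputs $X_1,\dots,X_n$ followed by one output $Y$, with all first points on one sheet. For
\[
f\in\Hom(X_1\otimes\dots\otimes X_n,Y),\qquad f'\in\Hom(jX_1\otimes\dots\otimes jX_n,jY),
\]
put $\langle f,f'\rangle=\Phi(f\otimes f')$.

\begin{lemma}\label{lem:bracket}
The pairings $\langle\,,\rangle$ are perfect, and $|\cdot|$ is a $\bZ/2$-grading of $\cZ$. Moreover, the following hold.
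\begin{enumerate}
\item Let $h$ and $h'$ have targets $U,U'\in I$, and let them be inserted into the same position of $f$ and $f'$. Then
\[
\bigl\langle f\circ(\id\otimes h\otimes\id),\,f'\circ(\id\otimes h'\otimes\id)\bigr\rangle
\]
equals $\langle f,f'\rangle\langle h,h'\rangle$ if $U'=jU$, and vanishes otherwise.
\item $\langle\id_X,\id_{jX}\rangle=1$ and $\theta_X\theta_{jX}=1$.
\item $\langle f\circ c_{X,Y},\,f'\circ c_{jX,jY}\rangle=(-1)^{|X||Y|}\langle f,f'\rangle$.
\item There are scalars $\eta_X$ with $\eta_X\eta_{jX}=1$ and
\[
\eta_Y\,\langle f,f'\rangle=\eta_{X_1}\cdots\eta_{X_n}\,\langle f',f\rangle .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Glue the given sphere to the sphere with inputs and outputs interchanged. This gives an unmarked surface $F$ with its trivial cover. The corresponding summand of $V(F)$ is
\[
\Hom(X_1\otimes\dots\otimes X_n,Y)\otimes\Hom(Y,X_1\otimes\dots\otimes X_n).
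\]
By Lemmas \ref{lem:nondeg} and \ref{lem:j}, $b_F$ pairs it perfectly with the summand obtained by applying $j$ to the labels. Up to sign, this pairing is the tensor product of the pairings which $\Phi$ defines on the two spheres. The two factors of a summand have equal dimension, so $\langle\,,\rangle$ is perfect.

By the last statement of Lemma \ref{lem:laurent}, a nonzero space $\Hom(X_1\otimes X_2,Y)$ therefore has $|X_1|+|X_2|=|Y|$. Thus $|\cdot|$ is a grading.

For (1), the points of the sphere carrying $h$ include an even number of odd points. So they can be moved, as a block and without a sign, to the position just before the relevant input of $f$. Now apply (L2) and (L3).

By (1), the nonzero scalar $\langle\id_X,\id_{jX}\rangle$ is its own square, so it is $1$. A full turn of the tangent direction at the input acts by the twist on both sheets. So (L1) gives the rest of (2). A half turn exchanging two inputs acts by the braiding on both sheets and transposes the two points in the ordering. This gives (3).

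For (4), take a sphere with input $X$ and output $jX$, whose two first points lie on different sheets. Let $s_X$ be its vector $\id_X\otimes\id_{jX}$, and put $\eta_X=\Phi(s_X)$. Gluing such a sphere to a marked point exchanges the numbering there. Gluing $s_X$ to $s_{jX}$ gives $\eta_X\eta_{jX}=\langle\id_X,\id_{jX}\rangle=1$. Finally, gluing $s_Y$ to the output of $f\otimes f'$ gives the same piece and vector as gluing $s_{X_1},\dots,s_{X_n}$ to the inputs of $f'\otimes f$. Applying $\Phi$ gives the formula.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
After multiplying $\Phi$ by a character, we may assume that $\langle\id_\one,\id_\one\rangle=1$ also on the sphere with no inputs.

\emph{The time reversal.} Since $\cZ$ is semisimple, $j$ extends to a linear equivalence $J\colon\cZ^{\mathrm{op}}\to\cZ$. For $f\colon X_1\otimes\dots\otimes X_n\to Y$, define $Jf\colon jY\to jX_1\otimes\dots\otimes jX_n$ by
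\begin{equation}\label{eq:defJ}
f'\circ Jf=\langle f,f'\rangle\,\id_{jY}\qquad\text{for all }f'.
\end{equation}
The map $f\mapsto Jf$ is bijective. For $n=2$, these bijections amount to a natural isomorphism $JX_1\otimes JX_2\cong J(X_1\otimes X_2)$.

Composites as in Lemma \ref{lem:bracket}(1) span the morphism spaces. So that statement gives
\[
J\bigl(f\circ(\id\otimes h\otimes\id)\bigr)=(\id\otimes Jh\otimes\id)\circ Jf .
\]
In particular, the two ways of bracketing three factors both give the map \eqref{eq:defJ} for $n=3$. This is the associativity axiom. The case where $h$ has no inputs is the unit axiom. Hence $J$ is monoidal. Parts (2) and (3) of Lemma \ref{lem:bracket} give \eqref{eq:anti}.

Applying $J$ to \eqref{eq:defJ} gives $JJf\circ Jf'=\langle f,f'\rangle\,\id_Y$, whereas $f\circ Jf'=\langle f',f\rangle\,\id_Y$. By Lemma \ref{lem:bracket}(4),
\[
\eta_Y\,JJf=\eta_{X_1}\cdots\eta_{X_n}\,f .
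\]
So the scalars $\eta_X$ define a monoidal isomorphism $JJ\Rightarrow\id$, and it satisfies \eqref{eq:inv}. Thus $(J,\eta)$ is a time reversal.

\emph{The anomaly is $1$ and $Z=Z_{J,\eta}$.} Let $\varphi$ be the form \eqref{eq:piece} attached to $(J,\eta)$. On spheres whose first points lie on one sheet, $\Phi$ satisfies (P1)--(P3), by (L1)--(L3), (W3) and \eqref{eq:defJ}. So $\Phi=\varphi$ there, by the uniqueness in Lemma \ref{lem:pairing}. Gluing on the spheres $s_X$ shows that both forms change by the same factor when a numbering is exchanged. Hence $\Phi=\varphi$ on all pieces made of spheres.

Let $c$ split a cover $\wF\to F$. By Lemma \ref{lem:disjoint}(1) we may add curves to $c$, so we assume that it cuts $F$ into spheres. By Lemma \ref{lem:j}, both $\psi_{\wF}$ and $\psi^c$ vanish unless all pairs of lifts have labels of the form $(X,jX)$. On the remaining summands,
\[
\psi_{\wF}(gx)=\Psi(x)=\Phi(x)=\varphi(x)=\psi^c(gx).
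\]
Thus $\psi^c=\psi_{\wF}$ for every splitting multicurve $c$. Proposition \ref{prop:anomaly}, applied to $v_0$ and $v_1$, now forces $a(J,\eta)=1$. By Proposition \ref{prop:wall}, $Z=Z_{J,\eta}$.

\emph{Uniqueness.} An isomorphism between two normalized time reversals is the same as a family of nonzero scalars $t_X$ with
\begin{equation}\label{eq:gauge}
J'f=\frac{t_Y}{t_{X_1}\cdots t_{X_n}}\,Jf,\qquad \eta'_X=\frac{t_{jX}}{t_X}\,\eta_X .
\end{equation}
By Lemma \ref{lem:pairing} and \eqref{eq:piece}, this is equivalent to $\varphi'=t(\deg)\,\varphi$ on all pieces made of spheres. In particular, isomorphic time reversals give the same forms in degree zero, and hence the same partition function.

Conversely, let $(J',\eta')$ be any time reversal with $Z_{J',\eta'}=Z$. The trivial cover of the torus shows that it induces the involution $j$ of Lemma \ref{lem:j}. By \eqref{eq:dim}, it has the same grading. Its form $\varphi'$ is multiplicative, and equals $\Psi$ in degree zero by \eqref{eq:psic}.

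Suppose that $x$ is homogeneous and $\varphi'(x)\neq0$. Interchanging inputs and outputs in a piece that contributes to $x$ gives a piece of the opposite degree with nonzero vector space. Since the pairings are perfect, it has a vector $y$ with $\varphi'(y)\ne0$. Then $\Psi(xy)\neq0$, so $x$ is not null. Therefore $\varphi'$ descends to a homomorphism $\cS\to\kk$. By Lemma \ref{lem:laurent}, $\varphi'=t(\deg)\,\varphi$ for a character $t$. This is \eqref{eq:gauge}.
\end{proof}

\section{Indicators and Examples}

The manifold $\Cyl(\widetilde T)$ is the product of a M\"obius band and a circle. So \eqref{eq:indicator} realizes the sign $\eta_X$, an indicator of Frobenius--Schur type, as a partition function. This is the crosscap state of \cite{BBCJW,TY}. Filling in the boundary by $e_\one$ and by $\mu^{-1}\sum_Xd_Xe_X$ gives
\[
Z_{J,\eta}(S^1\mathbin{\widetilde\times}S^2)=1,\qquad
Z_{J,\eta}(\bR\mathrm P^2\times S^1)=\mu^{-1}\sum_{jX=X}\eta_Xd_X .
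\]

\begin{corollary}
For given $\cC$ and $\zeta$, there are only finitely many unoriented partition functions.
\end{corollary}

\begin{proof}
Up to isomorphism, there are finitely many tensor functors between two fusion categories \cite{ENO}. For a given $J$, two choices of $\eta$ differ by a monoidal automorphism of $\id_\cZ$, and these form a finite group.
\end{proof}

\begin{example}[Failure of existence]
Let $\kk=\mathbb C$ and $\cC=\mathrm{Vec}_{\bZ/5}^\omega$ with $\omega$ nontrivial. The center is pointed, with group $\bZ/25$ and twists $\theta_x=\exp(2\pi i\,lx^2/25)$ for a unit $l$. Multiplication by $7$ inverts the twists, so the center is equivalent to its mirror. Hence $Z(M)=Z(-M)$ for every closed oriented $M$. But an automorphism inverting the twists is multiplication by a square root of $-1$, so it is not an involution. There is no unoriented partition function.
\end{example}

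For the next two examples let $\cC=\mathrm{Vec}_{\bZ/2}$, so that $\mu=2$. The simple objects of the center are $X=(x_1,x_2)\in(\bZ/2)^2$, where $x_2$ is the underlying object of $\cC$. The associator is trivial and $c_{X,Y}=(-1)^{x_1y_2}$. A monoidal equivalence is given by an automorphism $j$ and a 2-cocycle $\tau$, which we may take with values $\pm1$. The conditions of Definition \ref{def:TR} become $j^2=\id$ and
\begin{gather*}
\frac{\tau(X,Y)}{\tau(Y,X)}=(-1)^{|X||Y|}c_{X,Y}\,c_{jX,jY},\qquad\theta_X\theta_{jX}=1,\\
\frac{\eta_X\eta_Y}{\eta_{X+Y}}=\frac{\tau(X,Y)}{\tau(jX,jY)},\qquad\eta_X\eta_{jX}=1 .
\end{gather*}

\begin{example}[Failure of uniqueness]
With the positive spherical structure we have $d_X=1$ and $\theta_X=(-1)^{x_1x_2}$. So the grading is trivial and $j$ fixes $(1,1)$.

If $j=\id$, we may take $\tau=1$, and $\eta$ is any of the four characters. They give non-isomorphic time reversals, with anomaly
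\[
\tfrac12\bigl(1+\eta_{(1,0)}+\eta_{(0,1)}-\eta_{(1,0)}\eta_{(0,1)}\bigr).
\]
This equals $1$ for three of them. If $j$ exchanges the coordinates, the only solution up to isomorphism is $\tau(X,Y)=(-1)^{x_1y_2}$ and $\eta_X=(-1)^{x_1x_2}$, and its anomaly is $1$.

These are the familiar time reversals of the toric code; compare \cite{BBCJW,WL}. Theorem \ref{thm:main} shows that there are exactly four unoriented partition functions.
\end{example}

\begin{example}[A nontrivial grading]
With the negative spherical structure we have $d_X=(-1)^{x_2}$ and $\theta_X=(-1)^{x_1x_2+x_2}$. Take
\[
j(x_1,x_2)=(x_1,x_1+x_2),\qquad|X|=x_1,\qquad\tau=1,\qquad\eta=1 .
\]
All the conditions hold, since $c_{X,Y}c_{jX,jY}=(-1)^{x_1y_1}$. The fixed objects are $(0,0)$ and $(0,1)$, so the anomaly is $\frac12(1+(-1)(-1))=1$. By Theorem \ref{thm:main}(3), the resulting partition function comes from no time reversal with trivial grading. The classification would therefore be false without gradings.
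\end{example}

\section{Summary and Further Questions}

The table records where each part of a time reversal appears in the topology of the wall.

\begin{center}
\begin{tabular}{l|l}
Algebra & Topology\\\hline
Involution $j$ & Labels on the two sides of a wall\\
Grading & Sign under regluing\\
Monoidal structure of $J$ & A pair of pants in the wall\\
Isomorphism $\eta$ & Exchange of the two sides along a curve\\
Anomaly & Dependence on an integral lift of the normal cover
\end{tabular}
\end{center}

After Lemma \ref{lem:forms}, the proof uses only (V1)--(V3). It therefore also classifies the families $Z_N$ of that lemma for any modular category whose two Gauss sums coincide, with $\mu$ their common value.

Two questions are not settled here. The first is the analogue of Theorem \ref{thm:main} for the non-semisimple invariants of \cite{RW}. Our reconstruction relies on the decomposition (V2) into simple labels, which is not available there. The second concerns non-orientable separating surfaces. On these, a $\cC$-diagram has no meaning without further structure. It would be interesting to obtain, from every time reversal with anomaly $1$, a category of decorations of the kind used in \cite{BBCJW,Bha}, including in the graded case.

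\end{document}
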